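\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\V}{\mathbf{v}}
\newcommand{\U}{\mathbf{u}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\abs}{abs}

\begin{document}
\title[Stability for measurable regime-switching volatilities]{Lipschitz stability for measurable volatilities in a regime-switching local volatility model}
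\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of the time-independent local volatilities of a regime-switching model from regime-indexed calls of one maturity. The volatilities are only assumed to be measurable and to lie between two positive constants. If all strikes are observed, we prove Lipschitz stability on every compact set as soon as the volatilities are known on a set of positive measure. This prior knowledge can be replaced by finitely many additional quotes. For a bounded window of strikes, Lipschitz stability holds if the volatilities are also known outside the window. If they are known only on a subinterval of the window it fails, and the optimal modulus of continuity has the form $\eps^{1-\theta/\log\log(1/\eps)}$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Dupire's equation \cite{Dup} turns the calibration of a local volatility model into a coefficient identification problem for a parabolic equation. When the volatility does not depend on time and one maturity is used, the data are the values of the solution at a single time. Bellassoued, Brummelhuis, Cristofol and Soccorsi \cite{BBCS} proved a Lipschitz estimate for this problem in a model with regime switching. Their theorem concerns smooth volatilities which are known in advance outside a bounded interval. Here we remove the smoothness assumptions and reduce the prior information to finitely many numbers.
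\medskip

We first describe the model. Let $X_t$ be a Markov chain on $\{1,\dots,n\}$ which jumps from $j$ to $i\neq j$ at rate $b_{ij}$, the columns of $B=(b_{ij})$ having sum zero. Let $W_t$ be an independent Brownian motion. The interest and dividend rates are collected in the constant matrices $R=\diag(r_i)$ and $Q=\diag(q_i)$. After normalising the spot price, the risk-neutral dynamics are
\begin{equation}\label{model}
dS_t=(r_{X_t}-q_{X_t})S_t\,dt+\sigma_{X_t}(\log S_t)S_t\,dW_t,\qquad S_0=1,\quad X_0=j^*.
\end{equation}
Fix $0<\sigma_{\min}<\sigma_{\max}$, and let $\mathcal S$ be the set of all Borel functions $\Sigma=\diag(\sigma_1,\dots,\sigma_n)$ on $\R$ with $\sigma_{\min}\le\sigma_i\le\sigma_{\max}$. For $\Sigma\in\mathcal S$, equation \eqref{model} has a unique weak solution. The call with log-strike $y$ and maturity $t$ which pays only in regime $i$ has the price
\begin{equation}\label{call}
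u^i_\Sigma(y,t)=\mathbb E\Big(e^{-\int_0^t r_{X_s}ds}\,(S_t-e^y)^+\,\mathbf 1_{\{X_t=i\}}\Big).
\end{equation}
We write $\U_\Sigma$ for the column vector of these prices. The data are $C^*_\Sigma:=\U_\Sigma(\cdot,\tau_*)$, for one arbitrary maturity $\tau_*>0$. Throughout the paper we assume that
\begin{equation}\label{access}
\text{every state of the chain can be reached from } j^*.
\end{equation}
This is necessary, since the volatility of an inaccessible state has no effect on prices.

All functions are written in the logarithmic variable, which makes no difference to Sobolev norms on bounded intervals. For a vector or matrix, $|\cdot|$ is the sum of the absolute values of the entries. Positive constants $c,C$ may depend on $n,B,R,Q,\sigma_{\min},\sigma_{\max},\tau_*$ and on the sets and exponents named in a statement. \emph{They never depend on the volatilities $\Sigma_1,\Sigma_2\in\mathcal S$.}
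\medskip

Theorem 1.1 of \cite{BBCS} states that
\begin{equation}\label{old}
\norm{\Sigma_1-\Sigma_2}_{L^2(I)}\le C'\norm{C^*_{\Sigma_1}-C^*_{\Sigma_2}}_{H^2(J)}
\end{equation}
for bounded intervals $I\Subset J$, provided that the chain is irreducible, $\Sigma_1\in C^1_b$, $\Sigma_2\in C_b^{2,\alpha}$, and $\Sigma_1=\Sigma_2$ on $\R\setminus I$. The constant $C'$ depends on the smooth norms. Our main result shows that, when all strikes are observed, $\R\setminus I$ can be replaced by any set of positive measure.

\begin{theorem}\label{T1}
Let $E\subset\R$ be a bounded set of positive measure, let $I$ be a bounded interval, and let $1\le p\le\infty$. Then for all $\Sigma_1,\Sigma_2\in\mathcal S$,
\begin{equation}\label{main}
\norm{\Sigma_1-\Sigma_2}_{L^p(I)}\le C\Big(\norm{C^*_{\Sigma_1}-C^*_{\Sigma_2}}_{W^{2,p}(\R)}+\norm{\Sigma_1-\Sigma_2}_{L^1(E)}\Big).
\end{equation}
For any $\gamma>0$, the norm $\norm{f}_{W^{2,p}(\R)}$ may be replaced by the weaker norm
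\[
\norm{f}_{W^{2,p}(I)}+\int_\R\big(|f|+|f'|+|f''|\big)e^{-\gamma|y|}\,dy .
\]
\end{theorem}

\noindent No decay of $\Sigma_1-\Sigma_2$ at infinity is required. The proof also gives a weighted estimate on the whole line, see \eqref{global}. The last term of \eqref{main} can be replaced by finitely many scalar observations. These may themselves be option prices, in which case the volatility need not be known anywhere.

\begin{corollary}\label{C1}
Let $\omega$ be a bounded open interval. There exist $m\in\mathbb N$ and $\delta_0>0$, independent of $\Sigma_1,\Sigma_2$, with the following property. Divide $\omega$ into $m$ equal intervals $\omega_l$ with midpoints $y_l$, and fix a maturity $\tau$ with $0<|\tau-\tau_*|\le\delta_0$. Then \eqref{main} remains true if $\norm{\Sigma_1-\Sigma_2}_{L^1(E)}$ is replaced by either of
\[
\sum_{l=1}^m\Big|\int_{\omega_l}(\Sigma_1-\Sigma_2)\,dy\Big|,\qquad\qquad
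\sum_{l=1}^m\big|\U_{\Sigma_1}(y_l,\tau)-\U_{\Sigma_2}(y_l,\tau)\big| .
\]
\end{corollary}

We turn to a bounded window of strikes.

\begin{theorem}\label{T2}
Let $J$ be a bounded open interval, let $E\subset J$ have positive measure, and let $1\le p\le\infty$. Then for all $\Sigma_1,\Sigma_2\in\mathcal S$,
\begin{multline}\label{window}
\norm{\Sigma_1-\Sigma_2}_{L^p(J)}\le C\Big(\norm{C^*_{\Sigma_1}-C^*_{\Sigma_2}}_{W^{2,p}(J)}+\norm{\Sigma_1-\Sigma_2}_{L^1(E)}\\
+\int_{\R\setminus J}|\Sigma_1-\Sigma_2|e^{-|y|}\,dy\Big).
\end{multline}
If $\Sigma_1=\Sigma_2$ on $E\cup(\R\setminus J)$, then
\[
c\,\norm{\Sigma_1-\Sigma_2}_{L^p(J)}\le\norm{C^*_{\Sigma_1}-C^*_{\Sigma_2}}_{W^{2,p}(J)}\le C\norm{\Sigma_1-\Sigma_2}_{L^p(J)} .
\]
\end{theorem}

\noindent Taking $p=2$ and $E=J\setminus I$ gives \eqref{old}, and also Theorem 1.2 of \cite{BBCS}, for measurable volatilities and with a constant which is uniform on $\mathcal S$. Our last theorem determines the cost of omitting the integral in \eqref{window}. Put
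\[
\Phi_\theta(\eps):=\eps\exp\Big(\theta\,\frac{\log(1/\eps)}{\log\log(1/\eps)}\Big).
\]

\begin{theorem}\label{T3}
Let $\omega\subsetneq J$ be non-empty bounded open intervals.

{\rm(i)} For $1\le p\le\infty$ there exist $\theta,\eps_0>0$ such that, for all $\Sigma_1,\Sigma_2\in\mathcal S$ and $0<\eps\le\eps_0$,
\[
\norm{C^*_{\Sigma_1}-C^*_{\Sigma_2}}_{W^{2,p}(J)}+\norm{\Sigma_1-\Sigma_2}_{L^1(\omega)}\le\eps
\quad\Longrightarrow\quad\norm{\Sigma_1-\Sigma_2}_{L^p(J)}\le\Phi_\theta(\eps).
\]

{\rm(ii)} Let $R=Q=0$ and $\Sigma_0=\sigma_0I_n$, with a constant $\sigma_0\in(\sigma_{\min},\sigma_{\max})$. There exist $\theta'>0$ and, for all small $\eps>0$, a smooth $\Sigma_\eps\in\mathcal S$ such that $\Sigma_\eps=\Sigma_0$ on $\omega$ and
\[
\norm{C^*_{\Sigma_\eps}-C^*_{\Sigma_0}}_{W^{2,\infty}(J)}\le\eps,\qquad\norm{\Sigma_\eps-\Sigma_0}_{L^1(J)}\ge\Phi_{\theta'}(\eps).
\]
Moreover, $\Sigma_\eps-\Sigma_0\to0$ in $C_c^\infty(\R)$ as $\eps\to0$.
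\end{theorem}

\noindent So without information outside $J$, stability is of H\"older type with every exponent less than one. It is not Lipschitz, even for smooth perturbations of the Black--Scholes model.

These results have some limits. We do not eliminate the side information altogether, and we do not determine the least $m$ in Corollary \ref{C1}. The constants $\theta$ and $\theta'$ are not claimed to agree. For a general measurable set $E$, the constants come from a compactness argument. As in \cite{BBCS} we use $n$ regime-indexed calls; see Remark \ref{Rn} on this point.
\medskip

We close with the related literature and the origin of the methods. For $n=1$ and H\"older continuous volatilities, Bouchouev and Isakov \cite{BI1,BI2} proved uniqueness when the volatility is known on a subinterval, and stability in H\"older norms under further assumptions. The scalar case of \eqref{old} is treated in \cite{BBCS0}, and the linearisation at a constant volatility in \cite{BIV,I14}. Two recent Lipschitz estimates from data at a single time concern scalar equations on bounded domains. Cristofol and Kawano \cite{CK} recover a potential which is known on a subdomain, the principal part being smooth and known. Lin and Lin \cite{LinLin} recover a $C^{1,\alpha}$ diffusivity by means of a specially chosen boundary input. For the present model, we know of no estimate stronger than those of \cite{BBCS}.

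Following Bukhgeim and Klibanov \cite{BK}, we eliminate the unknown coefficient by using the equation at the observation time. As in \cite{BI2,BBCS}, we use analyticity in time. In place of a Carleman estimate, we regard the time derivatives of the solution as an infinite system of ordinary differential equations in $y$, which needs no regularity of the coefficients. For large $|y|$ we use a quantitative form of the positivity argument for problems with final data, due to Prilepko and Solov'ev \cite{PS} and Isakov \cite{I91}. That argument needs a source factor which increases in time, and its hypotheses fail for option prices, as noted in \cite{I14}. We show that the monotonicity does hold outside a fixed compact set, uniformly on $\mathcal S$ and in every regime. The two arguments together cover the line.

\section{The Dupire equation with measurable coefficients}

We need bounds for operators of the form
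\begin{equation}\label{M}
\MM=A(x)\p_x^2+D(x)\p_x+H .
\end{equation}
Here $A=\frac12\Sigma^2=\diag(a_i)$ with $\Sigma\in\mathcal S$, the matrix $D$ is real, diagonal, bounded and measurable, and $H$ is a constant real matrix with non-negative off-diagonal entries. Constants may also depend on bounds for $D$ and $H$. Let
\[
\Theta=\{t\in\mathbb C:\ 0<|t|<3\tau_*,\ |\arg t|<\pi/4\}.
\]

\begin{lemma}\label{Lker}
With domain $H^2(\R)^n$, the operator $\MM$ generates an analytic semigroup on $L^2(\R)^n$. Its kernel $P(t;x,z)$ has the following properties.

{\rm(a)} For $t\in\Theta$, $P(t;x,z)A(z)$ is jointly continuous. The kernel is holomorphic in $t$, both pointwise and as an $L^2$-function of $z$, and
\[
|P(t;x,z)|\le C|t|^{-1/2},\qquad\norm{P(t;x,\cdot)}_{L^2}\le C|t|^{-1/4}.
\]

{\rm(b)} For all $t>0$, $\ 0\le P_{ij}(t;x,z)\le Ce^{Ct}t^{-1/2}e^{-c(x-z)^2/t}$.

{\rm(c)} Suppose that $i=i_0,\dots,i_k=j$ are distinct indices, $k\ge0$, with $H_{i_{l-1}i_l}>0$ for $1\le l\le k$. Then $P_{ij}(t;x,z)\ge ct^{k-1/2}e^{-C(x-z)^2/t}$ for $0<t\le3\tau_*$.
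\end{lemma}

This follows from Aronson's estimates; see Appendix \ref{AppA}.

The discounted semigroup of $(\log S_t,X_t)$ has the generator
\[
\widetilde\MM=A(\p^2-\p)+(R-Q)\p+B^{T}-R,
\]
which is of the form \eqref{M}. If $\widetilde P$ is its kernel, the state-price densities are $\rho^i(y,t)=\widetilde P_{j^*i}(t;0,y)$, and $u^i(y,t)=\int(e^z-e^y)^+\rho^i(z,t)\,dz$. Hence $\V_\Sigma:=(\p_y^2-\p_y)\U_\Sigma$ has the components
\begin{equation}\label{vP}
v^i(y,t)=e^y\rho^i(y,t)=\widehat P_{j^*i}(t;0,y),
\end{equation}
where $\widehat P$ is the kernel of $e^{-x}\widetilde\MM e^{x}=A(\p^2+\p)+(R-Q)\p+B^T-Q$. By Lemma \ref{Lker} and \eqref{access},
\begin{equation}\label{vbounds}
ct^ne^{-Cy^2/t}\le v^i(y,t)\le Ct^{-1/2}e^{-cy^2/t},\qquad0<t\le3\tau_*,\quad i=1,\dots,n.
\end{equation}

The Dupire system of \cite[Theorem 2.1]{BBCS},
\begin{equation}\label{dupire}
\p_t\U_\Sigma=\LL_A\U_\Sigma,\qquad\LL_A:=A(\p_y^2-\p_y)-(R-Q)\p_y+B-Q,
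\end{equation}
remains valid for $\Sigma\in\mathcal S$. Indeed, let $\varphi\in C_c^\infty(\R)$ and $\phi(x)=\int(e^x-e^y)^+\varphi(y)\,dy$. Then $\phi$ is smooth, $\phi''-\phi'=e^x\varphi$, and $\int\phi'\rho^i=\int\varphi\,(u^i-\p_yu^i)$. It\^o's formula for the discounted value of $\phi(\log S_t)\mathbf 1_{\{X_t=i\}}$ therefore gives \eqref{dupire} tested against $\varphi$.
\medskip

Now fix $\Sigma_1,\Sigma_2\in\mathcal S$, let $A_j=\frac12\Sigma_j^2$, and put
\[
G=A_1-A_2,\qquad\w=\U_{\Sigma_1}-\U_{\Sigma_2},\qquad\V=\V_{\Sigma_2},\qquad\LL=\LL_{A_1}.
\]
Pointwise, $|G|$ is comparable to $|\Sigma_1-\Sigma_2|$. Subtracting the two Dupire systems gives
\begin{equation}\label{lin}
\p_t\w=\LL\w+G\V,\qquad\w(\cdot,0)=0.
\end{equation}
Conditioning on the chain shows that $\int\rho^i\,dz$ and $\int e^z\rho^i\,dz$ do not depend on $\Sigma$. Thus $\w$ is also a difference of put prices. Using calls for $y>0$ and puts for $y<0$, we get $|\w|\le Ce^{-cy^2/t}$ for $t\le3\tau_*$. Also $\w''-\w'=\V_{\Sigma_1}-\V_{\Sigma_2}$ has $L^2$-norm at most $Ct^{-1/4}$. So $\w\in L^2(0,3\tau_*;H^2)$, and $\w$ is given by Duhamel's formula.

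We shall use this formula for other sources too. We identify a diagonal matrix with the vector of its diagonal entries, and from now on $P$ is the kernel of $e^{t\LL}$ unless stated otherwise. For a bounded measurable diagonal $\Gamma$, let
\begin{align}
\w^\Gamma(\cdot,t)&=\int_0^te^{(t-s)\LL}\,\Gamma\V(\cdot,s)\,ds=\int_\R\KK(t;\cdot,z)\Gamma(z)\,dz,\label{duh}\\
\KK_{ij}(t;y,z)&=\int_0^tP_{ij}(s;y,z)\,v^j(z,t-s)\,ds.\label{K}
\end{align}
Then $\w=\w^G$. Integrating along the segment $[0,t]$ extends these functions holomorphically to $t\in\Theta$. Lemma \ref{Lker}(a) gives
\begin{equation}\label{Kbound}
|\KK(t;y,z)|\le C,\qquad\int_\R|\KK(t;y,z)|\,dz\le C,\qquad t\in\Theta.
\end{equation}
For $t>0$ the source is smooth with values in $L^2$, so $\p_t\w^\Gamma=\LL\w^\Gamma+\Gamma\V$ holds in the strong sense and can be differentiated in $t$. We put
\[
\w^\Gamma_k=\p_t^k\w^\Gamma(\cdot,\tau_*),\qquad\w_k=\w^G_k,\qquad\V_k=\p_t^k\V(\cdot,\tau_*).
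\]
In particular, $\w_0=C^*_{\Sigma_1}-C^*_{\Sigma_2}$. Each $\w_k^\Gamma$ belongs to $H^2(\R)^n$, and
\begin{equation}\label{hier}
\w^\Gamma_{k+1}=\LL\w^\Gamma_k+\Gamma\V_k,\qquad k\ge0.
\end{equation}

\section{Parabolic estimates}

Fix $\gamma>0$ and write $\norm f_\gamma=\int_\R|f|e^{-\gamma|y|}dy$. We measure $G$ on the whole line by
\begin{equation}\label{N}
\NN:=\norm{G\mathbf V}_\gamma,\qquad\mathbf V(z):=\int_0^{\tau_*}\V(z,s)\,ds .
\end{equation}
By \eqref{vbounds}, $ce^{-Cz^2}\le V^j(z)\le C$ for all $j$. Consequently, for each bounded interval $J$,
\begin{equation}\label{Ncomp}
c\norm G_{L^1(J)}\le\NN\le C\norm G_\gamma\le C .
\end{equation}
We shall need the exact weight $\mathbf V$, because the exponents in its upper and lower Gaussian bounds differ.

For real $\f\in H^2(J)^n$ we have the elementary inequality
\begin{equation}\label{interp}
\norm{\f'}_{L^\infty(J)}\le C\big(\norm\f_{L^\infty(J)}+\norm{\LL\f}_{L^1(J)}\big).
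\end{equation}
Indeed, each component of $\f'$ has modulus at most $2\norm\f_{L^\infty(J)}/|J|$ at some point. Gronwall's lemma then applies to that component, since $\LL$ is diagonal in its terms of order one and two.

\begin{lemma}\label{Lan}
For each bounded interval $J$ there is a constant $M\ge1$ such that
\[
\norm{\V_k}_{L^\infty(\R)}\le M^{k+1}k!,\qquad\norm{\w_k}_{W^{1,\infty}(J)}\le M^{k+1}k!\,\NN,\qquad k\ge0.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{vP}, Lemma \ref{Lker}(a) and Cauchy's inequalities. For the second, we claim that there is a constant $\varrho>0$ with
\begin{equation}\label{Kcomplex}
|\KK_{ij}(t;y,z)|\le Ce^{-\gamma|z|}V^j(z),\qquad y\in J,\quad z\in\R,\quad|t-\tau_*|\le\varrho.
\end{equation}
For $z$ in a bounded set this follows from \eqref{Kbound}. Let $|z|$ be large, so that $|y-z|\ge|z|/2\ge1$. By Lemma \ref{Lker}(b) and \eqref{K},
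\[
|\KK_{ij}(t;y,z)|\le\mu:=Ce^{-c_0z^2}V^j(z),\qquad0<t\le\tau_*,
\]
for some $c_0>0$, and we may assume $\mu\le1$. Apply the two-constant theorem \cite[\S4.3]{Ran} in the disc $|t-\tau_*|<\tau_*/2$ slit along $(\tau_*/2,\tau_*]$, where $|\KK|\le C$. The harmonic measure of the slit tends to $1$ at its tip. Hence for each $\vartheta\in(0,1)$ there is a $\varrho>0$, depending only on $\vartheta$ and $\tau_*$, such that $|\KK_{ij}|\le C\mu^{1-\vartheta}$ for $|t-\tau_*|\le\varrho$. Since $\mu\ge ce^{-Cz^2}$, we can fix $\vartheta$ so that $\mu^{-\vartheta}\le Ce^{c_0z^2/2}$. This proves \eqref{Kcomplex}.

It follows that $|\w(y,t)|\le C\NN$ for $y\in J$ and $|t-\tau_*|\le\varrho$, and Cauchy's inequalities bound $\w_k$. The bound for $\w_k'$ follows from \eqref{interp}, \eqref{hier} and \eqref{Ncomp}, after increasing $M$.
\end{proof}

We next prove that $\V$ increases with $t$ far from the origin. We start from a scalar inequality of the type introduced by Li and Yau \cite{LY}.

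\begin{lemma}\label{LLY}
Let $p$ be the kernel of \eqref{M} when $n=1$ and $H=0$. There are constants $c_1,C_1>0$ such that
\[
t\,\p_t\log p(t;x,z)\ge c_1\frac{(x-z)^2}{t}-C_1,\qquad x,z\in\R,\quad0<t\le2\tau_*.
\]
\end{lemma}

An inequality of this form for heat kernels on Dirichlet spaces appears in \cite[Lemma 4.5]{Dir}. Appendix \ref{AppB} contains a direct one-dimensional proof, which allows a measurable drift.

\begin{lemma}\label{Lmono}
For every $\kappa>0$ there is a constant $Z$ such that $\p_tv^i(z,t)\ge\kappa v^i(z,t)$ for $|z|\ge Z$, $0<t\le\tau_*$ and $i=1,\dots,n$.
\end{lemma}

\begin{proof}
Let $1<\nu\le2$ and $t\le\tau_*$. Integrating Lemma \ref{LLY} gives
\begin{equation}\label{dilate}
p(\nu t;x,x')\ge\nu^{-C_1}e^{c_1(1-1/\nu)(x-x')^2/t}\,p(t;x,x').
\end{equation}
Fix $i$ and $z$, and put $s=z^2/t$. By \eqref{vP} and the expansion \eqref{dyson}, we have $v^i(z,t)=\sum_{k\ge0}h_k(t)$ with $h_k(t)=\widehat P^{(k)}_{j^*i}(t;0,z)\ge0$. Apply \eqref{dilate} to each of the $k+1$ scalar kernels in \eqref{dyson}. If $x_0=0$, $x_{k+1}=z$ and $\sum\theta_l=1$, then $\sum(x_{l+1}-x_l)^2/\theta_l\ge z^2$ by the Cauchy--Schwarz inequality. Therefore
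\[
h_k(\nu t)\ge e^{-\kappa_0(\nu-1)t}\,e^{c_1(1-1/\nu)s}\,\nu^{-C_1(k+1)}h_k(t).
\]
Use $\nu^{-C_1(k+1)}\ge1-C_1(k+1)\log\nu$, sum over $k$, and compare the derivatives of the two sides at $\nu=1$. This gives
\begin{equation}\label{tv}
t\,\p_tv^i\ge(c_1s-\kappa_0t)v^i-C_1\sum_{k\ge0}(k+1)h_k .
\end{equation}
Let $k_0=\lfloor c_1s/(2C_1)\rfloor$. The terms with $k<k_0$ subtract at most $c_1sv^i/2$. If $s$ is so large that $k_0>n$, then \eqref{dysonbound} and \eqref{vbounds} give
\[
\sum_{k\ge k_0}(k+1)h_k\le t^n\frac{C^{k_0}}{k_0!}\le Ce^{Cs}\frac{C^{k_0}}{k_0!}\,v^i .
\]
The factor in front of $v^i$ tends to $0$ as $s\to\infty$, because $k_0$ is comparable to $s$. Thus $t\,\p_tv^i\ge c_1sv^i/4$ once $s$ exceeds a fixed constant. Since $s\ge Z^2/\tau_*$, it remains to take $Z$ large.
\end{proof}

\section{Stability estimates for the linearized inverse problem}

We first work on a bounded open interval $J$, and write $d_J:=\norm{\w_0}_{W^{2,1}(J)}$. By \eqref{vbounds}, the components of $\V_0$ lie between two positive constants on $J$. The identity $G\V_0=\w_1-\LL\w_0$ therefore gives
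\begin{equation}\label{elim}
|G|\le C\big(|\w_1|+|\LL\w_0|\big),\qquad|\w_1|\le C\big(|G|+|\LL\w_0|\big)\qquad\text{a.e. on }J.
\end{equation}
Substituting the first inequality in \eqref{hier}, we obtain a system in which $G$ no longer appears:
\begin{equation}\label{ode}
|\w_k''-A_1^{-1}\w_{k+1}|\le C\big(|\w_k|+|\w_k'|\big)+C|\V_k|\big(|\w_1|+|\LL\w_0|\big),\qquad k\ge1.
\end{equation}
For integers $N\ge2M$ let
\[
\beta_N(y):=\sum_{k=1}^NN^{-2k}\big(|\w_k(y)|+N^{-1}|\w_k'(y)|\big).
\]
Constants below are independent of $N$. By Lemma \ref{Lan} and $k!\le N^k$, we have on $J$
\begin{equation}\label{tails}
\sum_{k=0}^NN^{-2k}|\V_k|\le2M,\qquad N^{-2N}|\w_{N+1}|\le C^NN^{-N}\NN .
\end{equation}

\begin{lemma}\label{Lside}
For $N\ge2M$, $\ \sup_J\beta_N\le C^N\big(\inf_J\beta_N+d_J+N^{-N}\NN\big)$.
\end{lemma}

\begin{proof}
The function $\beta_N$ is absolutely continuous, and
\[
|\beta_N'|\le N\beta_N+N^{-1}\sum_{k=1}^NN^{-2k}|\w_k''| .
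\]
Insert \eqref{ode}. We have $|\w_1|\le N^2\beta_N$ and $\sum_{k=1}^NN^{-2k}|\w_{k+1}|\le N^2\beta_N+N^{-2N}|\w_{N+1}|$. Together with \eqref{tails}, this yields
\[
|\beta_N'|\le CN\beta_N+C|\LL\w_0|+C^NN^{-N}\NN\qquad\text{a.e. on }J.
\]
The result follows from Gronwall's lemma.
\end{proof}

\begin{lemma}\label{Lloc}
Let $E\subset J$ have positive measure. For every $\delta>0$ there is a constant $C_\delta$ such that
\begin{equation}\label{loc}
\norm G_{L^1(J)}\le C_\delta\big(d_J+\norm G_{L^1(E)}\big)+\delta\NN .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{elim}, it suffices to prove this with $\norm{\w_1}_{L^\infty(J)}$ on the left. Suppose that this fails for some $\delta$. Then there is a sequence of pairs in $\mathcal S$, indexed by $\nu$, with
\[
\norm{\w_1^\nu}_{L^\infty(J)}>\nu\big(d_J^\nu+\norm{G^\nu}_{L^1(E)}\big)+\delta\NN_\nu .
\]
By Lemma \ref{Lan}, $\NN_\nu>0$ and the functions $\f_k^\nu:=\w_k^\nu/\NN_\nu$ are bounded in $W^{1,\infty}(J)$ for each $k$. It follows that $d_J^\nu/\NN_\nu\to0$ and, by \eqref{elim}, that $\f_1^\nu\to0$ in $L^1(E)$.

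By \eqref{ode}, for $k\ge1$ the second derivative of $\f_k^\nu$ is the sum of a uniformly bounded term and a term which tends to $0$ in $L^1(J)$. Passing to a diagonal subsequence, we may assume that $\f_k^\nu\to\f_k$ in $C^1(\overline J)$ for all $k\ge1$. We may also assume that $(A_1^\nu)^{-1}$ converges weakly-$*$ to a diagonal matrix function $\mathsf m$, whose diagonal entries are at least $2/\sigma_{\max}^2$. Testing \eqref{ode} against smooth functions and passing to the limit, we find that $\f_k\in W^{2,\infty}(J)$ and
\begin{equation}\label{limit}
|\f_k''-\mathsf m\f_{k+1}|\le C_k\big(|\f_k|+|\f_k'|+|\f_1|\big)\qquad\text{a.e. on }J.
\end{equation}

We know that $\f_1=0$ a.e.\ on $E$. The derivative of a Lipschitz function vanishes almost everywhere on its zero set. So if $\f_k=0$ a.e.\ on $E$, the same holds for $\f_k'$ and $\f_k''$, and then for $\f_{k+1}$ by \eqref{limit}. By induction, there is a point $y_0\in E$ at which all $\f_k$ and $\f_k'$, $k\ge1$, vanish. Thus $\beta_N^\nu(y_0)/\NN_\nu\to0$ for every $N$, and Lemma \ref{Lside} gives
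\[
\delta\le\norm{\f_1}_{L^\infty(J)}\le N^2C^NN^{-N}.
\]
This is false for large $N$.
\end{proof}

The next lemma deals with the unbounded part of the line. Put
\[
\DD:=\norm{\w_0}_\gamma+\norm{\w_0'}_\gamma+\norm{\w_0''}_\gamma .
\]

\begin{lemma}\label{Lwing}
There is a constant $Z$ such that $\NN\le C\big(\DD+\norm G_{L^1(-Z,Z)}\big)$.
\end{lemma}

\begin{proof}
Inequalities between vectors are meant componentwise, and $\abs(\f)$ is the vector of absolute values of the components of $\f$. By Lemma \ref{Lker}(b), $\norm{e^{t\LL}\f}_\gamma\le Ce^{Ct}\norm\f_\gamma$. We can therefore fix $\kappa>0$ such that $(\kappa-\LL)^{-1}=\int_0^\infty e^{-\kappa t}e^{t\LL}dt$ exists on $L^2$, preserves positivity, and is bounded for $\norm\cdot_\gamma$. Let $Z$ be given by Lemma \ref{Lmono}.

For every bounded $\Gamma$, equation \eqref{hier} with $k=0$ can be written as
\begin{equation}\label{T}
(\kappa-\LL)\w_0^\Gamma=\Gamma\V_0-\mathcal T\Gamma,\qquad
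\mathcal T\Gamma:=\int_\R(\p_t\KK-\kappa\KK)(\tau_*;\cdot,z)\,\Gamma(z)\,dz .
\end{equation}
The kernel of $\mathcal T$ is bounded, by \eqref{Kbound}. For $|z|\ge Z$, the functions $e^{-\kappa t}v^j(z,t)$ are positive and non-decreasing on $(0,\tau_*]$. By \eqref{K}, $e^{-\kappa t}\KK_{ij}(t;y,z)$ is then non-decreasing as well. So the kernel of $\mathcal T$ is non-negative for $|z|\ge Z$.

Take $\Gamma=G\mathbf 1_{\{|z|\ge Z\}}$ and $\widetilde\Gamma=\abs(\Gamma)$. From \eqref{T} and this positivity,
\[
\widetilde\Gamma\V_0=\abs(\Gamma\V_0)\le\abs\big((\kappa-\LL)\w_0^\Gamma\big)+\mathcal T\widetilde\Gamma .
\]
By \eqref{T} for $\widetilde\Gamma$, this says that
\[
(\kappa-\LL)\w_0^{\widetilde\Gamma}\le\abs\big((\kappa-\LL)\w_0^\Gamma\big).
\]
Apply $(\kappa-\LL)^{-1}$. Since $\w_0^{\widetilde\Gamma}\ge0$, we obtain
\begin{equation}\label{kato}
\norm{\w_0^{\widetilde\Gamma}}_\gamma\le C\norm{(\kappa-\LL)\w_0^\Gamma}_\gamma .
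\end{equation}

Lemma \ref{Lker}(c) with $k=0$ shows that $\norm{e^{t\LL}\f}_\gamma\ge c\norm\f_\gamma$ for $\f\ge0$ and $t\le\tau_*$. By \eqref{duh}, the left side of \eqref{kato} is therefore at least $c\norm{\Gamma\mathbf V}_\gamma$. On the right side, write $\w_0^\Gamma=\w_0-\w_0^{G-\Gamma}$. The first part contributes at most $C\DD$. The second contributes at most $C\norm G_{L^1(-Z,Z)}$, by \eqref{T}, since $\V_0$ and the kernel of $\mathcal T$ are bounded and $\gamma>0$. Finally, $\NN\le\norm{\Gamma\mathbf V}_\gamma+C\norm G_{L^1(-Z,Z)}$.
\end{proof}

\section{Completion of the proofs of the Lipschitz estimates}

The identity $G\V_0=\w_1-\LL\w_0$ and Lemma \ref{Lan} give, on every bounded interval $J$,
\begin{equation}\label{Lp}
\norm G_{L^p(J)}\le C\big(\norm{\w_0}_{W^{2,p}(J)}+\NN\big),\qquad
\norm{\w_0}_{W^{2,p}(J)}\le C\big(\norm G_{L^p(J)}+\NN\big).
\end{equation}
So it remains to estimate $\NN$.

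\begin{proof}[Proof of Theorem \ref{T1}]
Choose $J\supset E\cup[-Z,Z]$ and note that $d_J\le C\DD$. Lemmas \ref{Lwing} and \ref{Lloc} give
\[
\NN\le C_\delta\big(\DD+\norm G_{L^1(E)}\big)+C\delta\NN,
\]
with $C$ independent of $\delta$. Since $\NN$ is finite, a small $\delta$ yields
\begin{equation}\label{global}
\NN\le C\big(\DD+\norm G_{L^1(E)}\big).
\end{equation}
Now apply \eqref{Lp} on $I$. H\"older's inequality gives $\DD\le C\norm{\w_0}_{W^{2,p}(\R)}$, so both forms of the theorem follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We use \eqref{global} with $E=\omega$ and $\gamma=1$. The constants in this proof do not depend on $m$ or $\tau$. By Lemma \ref{Lan}, $|\w_1-\w_1(y_l)|\le C\NN/m$ on $\omega_l$.

Each diagonal entry of $\Sigma_1-\Sigma_2$ is the corresponding component of $\w_1-\LL\w_0$, multiplied by a function which lies between two positive constants on $\omega$. On $\omega_l$, it therefore differs from a function of constant sign by at most $C(\NN/m+|\LL\w_0|)$. Hence
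\[
\norm G_{L^1(\omega)}\le C\sum_l\Big|\int_{\omega_l}(\Sigma_1-\Sigma_2)\,dy\Big|+C\DD+C\NN/m .
\]
For the second statement, Taylor's formula and Lemma \ref{Lan} show that, for small $|\tau-\tau_*|$,
\[
|\w_1(y_l)|\le\frac{|\w(y_l,\tau)|+|\w_0(y_l)|}{|\tau-\tau_*|}+C|\tau-\tau_*|\,\NN .
\]
Since $|\w_0(y_l)|\le C\DD$, inequality \eqref{elim} gives
\[
\norm G_{L^1(\omega)}\le\frac C{|\tau-\tau_*|}\Big(\sum_l|\w(y_l,\tau)|+\DD\Big)+C\Big(\delta_0+\frac1m\Big)\NN .
\]
In both cases the last term is absorbed in \eqref{global} if $m$ is large and $\delta_0$ is small. We conclude with \eqref{Lp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\gamma=1$. By \eqref{Ncomp},
\[
\NN\le C\norm G_{L^1(J)}+C\int_{\R\setminus J}|G|e^{-|y|}dy .
\]
Insert \eqref{loc}, absorb the term containing $\delta\NN$, and use the first inequality in \eqref{Lp}. This proves \eqref{window}. If $G=0$ outside $J$, then $\NN\le C\norm G_{L^p(J)}$, and the second inequality in \eqref{Lp} gives the reverse bound.
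\end{proof}

\begin{remark}\label{Rn}
For $p>1$, Theorem \ref{T2} fails with fewer than $n$ types of call. In particular, it fails with ordinary calls when $n\ge2$. Suppose that only $\Pi C^*_\Sigma$ is observed, where $\Pi$ is a constant matrix and $\Pi\xi=0$ for some $\xi\neq0$. Let $\Sigma_2=\sigma_0I_n$ with $\sigma_{\min}<\sigma_0<\sigma_{\max}$, and let $\Delta\subset J\setminus E$ be a short interval. For a small fixed $\eta>0$, the relation $(I_n-A_1^{-1}A_2)\V_0=\eta\,\xi\mathbf 1_\Delta$ defines a $\Sigma_1\in\mathcal S$ with $\Pi A_1^{-1}G\V_0=0$. By \eqref{hier} and Lemma \ref{Lan}, $\norm{\Pi\w_0}_{W^{2,\infty}(J)}\le C\NN\le C|\Delta|$. On the other hand, $\norm G_{L^p(J)}\ge c|\Delta|^{1/p}$.
\end{remark}

\section{Volatilities which are unknown outside the window}

We now prove Theorem \ref{T3}. For part (i) we need a quantitative version of Lemma \ref{Lloc}.

\begin{lemma}\label{Lquant}
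Let $\omega\subset J$ be non-empty bounded open intervals. For all $N$ larger than a constant $N_0$,
\[
\norm{\w_1}_{L^\infty(J)}\le C^N\eta_N,\qquad\text{where}\quad\eta_N:=d_J+\norm G_{L^1(\omega)}+N^{-N}\NN .
\]
\end{lemma}

\begin{proof}
Fix an open interval $\omega'\Subset\omega$, a point $y_0\in\omega'$, and $\chi\in C_c^\infty(\omega)$ equal to $1$ near $\overline{\omega'}$. By Lemma \ref{Lker}(b), for large $\lambda$ the kernel of $(\lambda-\LL)^{-1}$ is bounded by $Ce^{-c\sqrt\lambda|y-z|}$. For $\f\in H^2(\R)^n$ we have
\[
\chi\f=(\lambda-\LL)^{-1}\big(\chi(\lambda-\LL)\f-[\LL,\chi]\f\big),
\]
and the commutator is supported at a positive distance from $\omega'$. This bounds $\f$ on $\omega'$. Using \eqref{interp} on $\omega'$ for the derivative, we get
\begin{equation}\label{interior}
|\f(y_0)|+|\f'(y_0)|\le C\lambda\Big(\norm{(\lambda-\LL)\f}_{L^1(\omega)}+e^{-c\sqrt\lambda}\norm\f_{W^{1,\infty}(\omega)}\Big).
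\end{equation}
We apply this to $\f_\lambda=\sum_{k=1}^N\lambda^{-k}\w_k$, with $\lambda\ge N^2$. By \eqref{hier},
\[
(\lambda-\LL)\f_\lambda=\LL\w_0-\lambda^{-N}\w_{N+1}+G\sum_{k=0}^N\lambda^{-k}\V_k .
\]
By \eqref{tails}, this has $L^1(\omega)$-norm at most $C^N\eta_N$. Also $\norm{\f_\lambda}_{W^{1,\infty}(\omega)}\le2N\sup_J\beta_N$.

Put $\lambda=(\Lambda N)^2/x$, with $\Lambda\ge1$ and $x\in[\frac12,1]$. Then $\f_\lambda(y_0)$ and $\f_\lambda'(y_0)$ are polynomials of degree at most $N$ in $x$, with coefficients $(\Lambda N)^{-2k}\w_k(y_0)$ and $(\Lambda N)^{-2k}\w_k'(y_0)$. By the Bernstein--Walsh inequality and Cauchy's inequalities, the coefficients of such a polynomial are at most $C^N$ times its maximum modulus on $[\frac12,1]$. Therefore \eqref{interior} gives
\[
\beta_N(y_0)\le(C\Lambda^4)^N\big(\eta_N+e^{-c\Lambda N}\sup_J\beta_N\big),
\]
with $c,C$ independent of $\Lambda$. By Lemma \ref{Lside}, the same bound with a larger $C$ holds for $\sup_J\beta_N$. Fix $\Lambda$ so large that $C\Lambda^4e^{-c\Lambda}\le\frac12$, and absorb the last term. The lemma follows, since $|\w_1|\le N^2\beta_N$.
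\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Since $\NN\le C$, Lemma \ref{Lquant} and \eqref{elim} give $\norm G_{L^p(J)}\le C^N(\eps+N^{-N})$. Take the least $N$ with $N^{-N}\le\eps$. For small $\eps$ it satisfies $N_0<N\le C\log(1/\eps)/\log\log(1/\eps)$.
\end{proof}

For part (ii), let $R=Q=0$ and take $\Sigma=\sigma I_n$ with a scalar $\sigma$. Then $S$ is independent of the chain, and $\U_\Sigma$ is the scalar call price multiplied by the probability vector $e^{tB}e_{j^*}$. So we may assume $n=1$. After rescaling time, the reference operator is $\LL_0=\p_y^2-\p_y$ and the maturity is $\tau=\sigma_0^2\tau_*/2$.

With $g_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, the kernel of $e^{t\LL_0}$ is $e^{(y-z)/2-t/4}g_t(y-z)$, and $v(z,t)=e^{z/2-t/4}g_t(z)$. Let $\dot w$ solve $\p_t\dot w=\LL_0\dot w+\Gamma v$ with zero initial value. A Laplace transform in $t$ gives the formula of Bouchouev, Isakov and Valdivia \cite{BIV}:
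\begin{equation}\label{BIV}
\dot w(y,\tau)=e^{y/2-\tau/4}\mathcal F\Gamma(y),\qquad\mathcal F\Gamma(y):=\int_\R F(|y-z|+|z|)\,\Gamma(z)\,dz,
\end{equation}
where $F(x)=\frac14\operatorname{erfc}\big(x/(2\sqrt\tau)\big)$. We construct a perturbation inside $J$ whose effect on the data is almost cancelled by a perturbation outside $J$.

\begin{lemma}\label{Lex}
There exist $c_0,C_0>0$ and, for all large integers $k$, smooth functions $\Gamma_k$ supported in a fixed compact subset of $\R\setminus(\omega\cup\{0\})$, such that
\[
\norm{\Gamma_k}_{L^1(J)}\ge ck^{-1/2},\qquad\norm{\mathcal F\Gamma_k}_{C^2(\overline J)}\le Ce^{-c_0k},\qquad\norm{\Gamma_k}_{C^l}\le C(l)\,e^{C_0k\log k}\quad(l\ge0).
\]
\end{lemma}

\begin{proof}
The operator $\mathcal F$ commutes with reflection, so we may assume that $J\setminus\overline\omega$ meets $(0,\infty)$. If $\Gamma$ is supported in $(0,\infty)$, differentiation of \eqref{BIV} gives
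\begin{equation}\label{H}
(\mathcal F\Gamma)'=F'\cdot\mathcal H\Gamma,\qquad\mathcal H\Gamma(y):=\int_{-\infty}^y\Gamma(z)\,dz-\int_y^\infty e^{z(y-z)/\tau}\Gamma(z)\,dz .
\end{equation}
We use the second formula to define $\mathcal H$ for all continuous $\Gamma\in L^1\cap L^\infty$. Then $\norm{\mathcal H\Gamma}_{C^1(\overline J)}\le C(\norm\Gamma_{L^1}+\norm\Gamma_{L^\infty})$.

Choose $\varrho\ge1$ with $J\subset[-\varrho/4,\varrho/4]$. Fix a non-zero bump function $\psi\ge0$ with $|\psi^{(j)}|\le C^{j+1}j!^2$, supported in $(\varrho,\varrho+\tau/\varrho)$. The entire function $\widehat\psi(y)=\int\psi(z)e^{zy/\tau}dz$ has no zero in the disc $|y|\le\varrho$, because $e^{(z-\varrho)y/\tau}$ has positive real part there for $z\in\operatorname{supp}\psi$.

Let $z_1>0$ be a point of $J\setminus\overline\omega$, and put $\phi_k(z)=e^{-k(z-z_1)^2}$. Splitting the integrals in \eqref{H} at $0$ shows that $\mathcal H\phi_k$ is entire and bounded by $e^{Ck}$ on $|y|\le\varrho$. Let $\Pi_k$ be the Taylor polynomial of degree $Lk$ of $\mathcal H\phi_k/\widehat\psi$ at $0$. Its coefficients are at most $e^{Ck}$. For a large fixed integer $L$,
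\[
\norm{\mathcal H\phi_k-\Pi_k\widehat\psi}_{C^1(\overline J)}\le e^{Ck}2^{-Lk}\le e^{-k}.
\]
Let $\chi_1$ be a cut-off function equal to $1$ near $z_1$, with small support in $(0,\infty)\cap(J\setminus\overline\omega)$. Set
\[
\Gamma_{k,1}=\chi_1\phi_k+e^{z^2/\tau}\,\Pi_k(-\tau\p_z)\psi .
\]
Integration by parts shows that $\mathcal H$ maps the second term to $-\Pi_k\widehat\psi$ on $J$. Since $(1-\chi_1)\phi_k$ is exponentially small in $L^1\cap L^\infty$, we get $\norm{\mathcal H\Gamma_{k,1}}_{C^1(\overline J)}\le Ce^{-c_0k}$. The bounds on $\psi^{(j)}$ and the inequality $(j+l)!\le2^{j+l}j!\,l!$ give $\norm{\Gamma_{k,1}}_{C^l}\le C(l)e^{C_0k\log k}$, with $C_0$ independent of $l$.

Construct $\Gamma_{k,2}$ in the same way from a second point $z_2$, with a cut-off whose support is disjoint from that of $\chi_1$. Choose $\alpha_1,\alpha_2$ with $\max|\alpha_j|=1$ such that, for $\Gamma_k:=\alpha_1\Gamma_{k,1}+\alpha_2\Gamma_{k,2}$, the function $\mathcal F\Gamma_k$ vanishes at the midpoint of $J$. The bound on $\mathcal F\Gamma_k$ now follows from \eqref{H}. The lower bound holds because the two Gaussian bumps have disjoint supports.
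\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Let $\Gamma=\Gamma_k$ and $\LL=(1+\delta\Gamma)\LL_0$, where $\norm{\delta\Gamma}_{L^\infty}\le\frac12$. Let $w$ be the corresponding difference of prices. By \eqref{lin}, the remainder $\zeta=w-\delta\dot w$ solves
\[
\p_t\zeta=\LL\zeta+\delta^2\Gamma\LL_0\dot w,\qquad\zeta(\cdot,0)=0 .
\]
Suppose that a source $h:[0,\tau]\to L^2$ is smooth and vanishes to infinite order at $t=0$. Differentiating Duhamel's formula and using the equation shows that the solution has the same properties with values in $H^2$. Its norm in $C^j([0,\tau];H^2)$ is at most $C\norm h_{C^{j+1}([0,\tau];L^2)}$.

The function $\Gamma v$ is such a source, since $\Gamma$ vanishes in a fixed neighbourhood of $0$. We obtain in turn
\[
\norm{\dot w}_{C^2([0,\tau];H^2)}\le C\norm\Gamma_{L^\infty},\qquad\norm\zeta_{C^1([0,\tau];H^2)}\le C\delta^2\norm\Gamma_{L^\infty}^2 .
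\]
As $H^2\subset W^{1,\infty}$, the equation for $\dot w$ gives $|\LL_0\dot w(\cdot,\tau)|\le C\norm\Gamma_{L^\infty}$. The equation for $\zeta$ then gives $\norm{\zeta(\cdot,\tau)}_{W^{2,\infty}}\le C\delta^2\norm\Gamma_{L^\infty}^2$. With \eqref{BIV} and Lemma \ref{Lex}, we conclude that
\begin{equation}\label{data}
\norm{w(\cdot,\tau)}_{W^{2,\infty}(J)}\le C\delta e^{-c_0k}+C\delta^2e^{2C_0k\log k}.
\end{equation}

Given a small $\eps$, let $k$ be the largest integer with $e^{-4C_0k\log k}\ge\eps$. Put $\delta=\eps e^{c_0k/2}$ and $\Sigma_\eps=\sigma_0(1+\delta\Gamma_k)^{1/2}I_n$. Then $\delta\Gamma_k\to0$ in $C_c^\infty(\R)$ as $\eps\to0$, and the right side of \eqref{data} is at most $\eps$. On the other hand,
\[
\norm{\Sigma_\eps-\Sigma_0}_{L^1(J)}\ge c\,\delta k^{-1/2}\ge\eps e^{c_0k/4}.
\]
Since $k\ge c\log(1/\eps)/\log\log(1/\eps)$, the theorem follows.
\end{proof}

\appendix

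\section{Proof of Lemma \ref{Lker}}\label{AppA}

Equip $L^2(\R)^n$ with the equivalent inner product $\int A^{-1}f\cdot\bar g$. Then $-\MM$ is the operator associated with the closed form
\[
\mathfrak a(f,g)=\int_\R f'\cdot\bar g'-A^{-1}(Df'+Hf)\cdot\bar g,\qquad f,g\in H^1(\R)^n,
\]
and its domain is $H^2(\R)^n$. For every $\epsilon>0$ we have
\[
\big|\mathfrak a(f,f)-\norm{f'}_{L^2}^2\big|\le\epsilon\norm{f'}_{L^2}^2+C_\epsilon\norm f_{L^2}^2 .
\]
By the theory of sectorial forms \cite[Chapter 1]{Ouh}, $e^{t\MM}$ is holomorphic on $\Theta$, and both it and its adjoint map $L^2$ into $L^2$ with norm at most $C$, and into $H^1$ with norm at most $C|t|^{-1/2}$. Since $\norm f_{L^\infty}^2\le C\norm f_{L^2}\norm{f'}_{L^2}$, both map $L^2$ into $L^\infty$ with norm at most $C|t|^{-1/4}$. Part (a) follows from $e^{t\MM}=e^{t\MM/2}e^{t\MM/2}$ and the embedding $H^1\subset C^{1/2}$.

Let $p_i$ be the kernel of the scalar operator $a_i\p_x^2+D_{ii}\p_x$. In the bi-Lipschitz coordinate $\xi=\int_0^xa_i^{-1}$, this operator becomes $\p_\xi(a_i^{-1}\p_\xi)+a_i^{-1}D_{ii}\p_\xi$. Aronson's theorem \cite[Theorem 7]{Aro} gives two-sided Gaussian bounds on bounded time intervals for uniformly parabolic operators in divergence form with bounded measurable coefficients. The constants depend only on the bounds for the coefficients and on the time interval. With $g_t$ the standard heat kernel, we thus have, for some constants $\lambda,\Lambda>0$,
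\begin{equation}\label{aronson}
p_i(t;x,z)\ge c\,g_{\lambda t}(x-z)\quad(t\le3\tau_*),\qquad p_i(t;x,z)\le Ce^{Ct}g_{\Lambda t}(x-z)\quad(t>0).
\end{equation}
The upper bound has been extended to all times by the semigroup property.

To pass to systems we use the perturbation series, as in \cite[Appendix B]{BBCS}. Choose $\kappa_0\ge0$ such that $H_0=H+\kappa_0I_n$ has non-negative entries, and let $\mathsf p=\diag(p_i)$. Then $P=\sum_{k\ge0}P^{(k)}$, where
\begin{equation}\label{dyson}
P^{(k)}(t;x,z)=e^{-\kappa_0t}t^k\int_{\Delta_k}\int_{\R^k}\mathsf p(\theta_0t;x,x_1)H_0\,\mathsf p(\theta_1t;x_1,x_2)\cdots H_0\,\mathsf p(\theta_kt;x_k,z).
\end{equation}
The integration is over $x_1,\dots,x_k$ and over the simplex $\Delta_k=\{\theta_l>0,\ \sum_{l=0}^k\theta_l=1\}$, of measure $1/k!$. After multiplication by $A(z)$ all terms are continuous, so the expansion holds pointwise. By \eqref{aronson} and the semigroup property of $g_t$,
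\begin{equation}\label{dysonbound}
0\le P^{(k)}_{ij}(t;x,z)\le C^{k+1}e^{Ct}\frac{t^k}{k!}\,g_{\Lambda t}(x-z).
\end{equation}
Summation gives (b). In the same way, $P^{(k)}_{ij}\ge c^{k+1}(H_0^k)_{ij}\,t^kg_{\lambda t}(x-z)/k!$ for $t\le3\tau_*$, which gives (c). \qed

\section{Proof of Lemma \ref{LLY}}\label{AppB}

Fix $t$ and $z$, and put $\ell(x)=\p_t\log p(t;x,z)$.
\medskip

\noindent1. We first show that
\begin{equation}\label{qc}
\ell(x_2)\le\max\big(\ell(x_1),\ell(x_3)\big)\qquad\text{for }x_1<x_2<x_3.
\end{equation}
The kernel $p$ is the transition density of a strong Markov process on $\R$ with continuous paths. By the theorem of Karlin and McGregor \cite{KM}, $\det\big(\int_{U_j}p(t;x_i,\xi)\,d\xi\big)\ge0$ for increasing points $x_i$ and increasing disjoint intervals $U_j$. Since $p(t;x,\xi)a(\xi)$ is continuous, it follows that $\det\big(p(t;x_i,\xi_j)\big)\ge0$ for increasing points $\xi_j$.

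Let $f_i(\xi)=p(t;x_i,\xi)/p(t;x_i,z)$, and put $X=f_2-f_1$ and $Y=f_3-f_2$. The determinants of order two show that $X,Y\le0$ for $\xi<z$ and $X,Y\ge0$ for $\xi>z$. The determinant of order three at $\xi_1<z<\xi_2$ gives
\[
|X(\xi_1)|\,Y(\xi_2)\ge X(\xi_2)\,|Y(\xi_1)| .
\]
So the ratio $X/(X+Y)$, where it is defined, lies in $[0,1]$, and each of its values to the left of $z$ is at least each of its values to the right. Choose $\alpha\in[0,1]$ between these two sets of values. Then $X\le\alpha(X+Y)$ everywhere, that is, $f_2\le(1-\alpha)f_1+\alpha f_3$.

Integrate this inequality against $p(h;\xi,z)\,d\xi$. The integral of $f_i$ is $p(t+h;x_i,z)/p(t;x_i,z)$. Subtracting $1$, dividing by $h$ and letting $h\downarrow0$, we obtain \eqref{qc}.
\medskip

\noindent2. By Lemma \ref{Lker}(a) and Cauchy's inequality, $|\p_tp|\le Ct^{-3/2}$. With \eqref{aronson}, this gives $|t\ell(x)|\le Ce^{C(x-z)^2/t}$. So the lemma holds, with a suitable $C_1$, on any range where $(x-z)^2/t$ is bounded. In particular, $\ell(z)\le C_2/t$ for a constant $C_2\ge1$.

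It remains to treat large values of $d^2/t$, where $d=|x-z|$. By reflection we may assume $x>z$. Let $\mu=\max(\ell(x),C_2/t)$. By \eqref{qc}, $\ell\le\mu$ on $[z,x]$. The positive function $f=p(t;\cdot,z)\in H^2(\R)$ satisfies $af''+Df'=\ell f$. Hence $\phi=-f'/f$ satisfies
\[
\phi'=\phi^2-\frac{\ell+D\phi}a\ge\frac12\phi^2-C_3\mu\qquad\text{a.e. on }[z,x],
\]
where we used $\mu\ge1/(2\tau_*)$. If $\phi(\xi)>2\sqrt{C_3\mu}$ at some $\xi\in[z,x)$, then $\phi$ increases and $\phi'\ge\phi^2/4$ on $[\xi,x]$. Since $\phi$ stays finite, this forces $\phi(\xi)\le4/(x-\xi)$. Thus $\phi\le2\sqrt{C_3\mu}+8/d$ on $[z,z+d/2]$. Integrating, and using \eqref{aronson} once more, we get
\[
c\,\frac{d^2}t-C\le\log\frac{f(z)}{f(z+d/2)}\le d\sqrt{C_3\mu}+4 .
\]
For large $d^2/t$ this gives $t\mu\ge c_1d^2/t>C_2$. Therefore $\mu=\ell(x)$, and the lemma follows. \qed

\begin{thebibliography}{99}

\bibitem{Aro} D.~G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{22} (1968), 607--694.

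\bibitem{BBCS0} M. Bellassoued, R. Brummelhuis, M. Cristofol and E. Soccorsi, \emph{Determining the implied volatility in the Dupire equation for vanilla European call options}, arXiv:1301.7569.

\bibitem{BBCS} M. Bellassoued, R. Brummelhuis, M. Cristofol and E. Soccorsi, \emph{Stable reconstruction of the volatility in a regime-switching local-volatility model}, Math. Control Relat. Fields (2020), doi:10.3934/mcrf.2019036. Statements are numbered as in arXiv:1710.03172.

\bibitem{BI1} I. Bouchouev and V. Isakov, \emph{The inverse problem of option pricing}, Inverse Problems \textbf{13} (1997), L11--L17.

\bibitem{BI2} I. Bouchouev and V. Isakov, \emph{Uniqueness, stability and numerical methods for the inverse problem that arises in financial markets}, Inverse Problems \textbf{15} (1999), R95--R116.

\bibitem{BIV} I. Bouchouev, V. Isakov and N. Valdivia, \emph{Recovery of volatility coefficient by linearization}, Quant. Finance \textbf{2} (2002), 257--263.

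\bibitem{BK} A.~L. Bukhgeim and M.~V. Klibanov, \emph{Global uniqueness of a class of multidimensional inverse problems}, Soviet Math. Dokl. \textbf{24} (1981), 244--247.

\bibitem{CK} M. Cristofol and A. Kawano, \emph{Inverse problems for the diffusion equation with one time observation}, arXiv:2609.18814.

\bibitem{Dup} B. Dupire, \emph{Pricing with a smile}, Risk \textbf{7} (1994), 18--20.

\bibitem{I91} V. Isakov, \emph{Inverse parabolic problems with the final overdetermination}, Comm. Pure Appl. Math. \textbf{44} (1991), 185--209.

\bibitem{I14} V. Isakov, \emph{Recovery of time dependent volatility coefficient by linearization}, Evol. Equ. Control Theory \textbf{3} (2014), 119--134.

\bibitem{KM} S. Karlin and J. McGregor, \emph{Coincidence probabilities}, Pacific J. Math. \textbf{9} (1959), 1141--1164.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

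\bibitem{Dir} \emph{Li--Yau inequalities on Dirichlet spaces}, preprint, arXiv:2612.09973.

\bibitem{LinLin} C.-L. Lin and Y.-H. Lin, \emph{Global recovery of a scalar diffusivity from a single final state}, arXiv:2610.32063.

\bibitem{Ouh} E.~M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton University Press, 2005.

\bibitem{PS} A.~I. Prilepko and V.~V. Solov'ev, \emph{Solvability theorems and Rothe's method for inverse problems for a parabolic equation}, Differential Equations \textbf{23} (1987).

\bibitem{Ran} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
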